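\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Proof}{\noindent{\bf Proof}\hspace{0.3cm}}
\newcommand{\Remark}{\medskip\noindent{\bf Remark}\hspace{0.3cm}}
\newcommand{\Example}[1]{\medskip\noindent{\bf Example #1}\hspace{0.3cm}}
\newcommand{\QED}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\Hw}{R\langle\!\langle x\rangle\!\rangle}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lcm}{lcm}

\title{The Krichever correspondence and commuting differential operators
over an arbitrary ring}
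\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

This paper extends the correspondence between sheaves on pointed curves,
Schur pairs and commutative algebras of ordinary differential operators to
an arbitrary commutative ground ring.
\medskip

The subject goes back to I.~Schur \cite{Sc} and to J.~L.~Burchnall and
T.~W.~Chaundy \cite{BC}. Its geometric form is due to I.~M.~Krichever
\cite{K}, V.~G.~Drinfeld \cite{D} and D.~Mumford \cite{Mum}. Using the
infinite Grassmannian of M.~Sato \cite{S}, M.~Mulase \cite{M} classified
the commutative subalgebras of $k[[x]][\partial]$ that contain a monic
operator of positive order, for a field $k$ of characteristic zero.

I.~Quandt \cite{Q} made this theory relative. She proved that geometric
data and Schur pairs form anti-equivalent categories over locally
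noetherian bases. She then classified commutative subalgebras
$B\subset R[[x]][\partial]$ under three hypotheses:
\begin{itemize}
\item $R$ is noetherian;
\item $R$ contains $\mathbb{Q}$;
\item $B$ has \emph{pure rank} $r$: the greatest common divisor $r$ of all
orders in $B$ is already that of the orders of two monic elements.
\end{itemize}

The geometric half has since been studied in \cite{MP} and \cite{P}. Most
recently D.~Badulin and V.~Levashev \cite{BL} established it over every
ring, as an equivalence of stacks, for families with a smooth marked point
and a flat, fibrewise torsion free sheaf. For the classification of
operator algebras over a base ring, we know of nothing beyond \cite{Q}.
\medskip

We ask what is true without the three hypotheses. As coefficients we use
the ring $\Hw$ of divided power series, which equals $R[[x]]$ when
$\mathbb{Q}\subset R$. Call a commutative $R$-subalgebra of
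$\Hw[\partial]$ \emph{elliptic} if it contains a monic operator of positive
order. We prove the following for every commutative ring $R$.
\begin{enumerate}
\item Geometric data and Schur pairs form anti-equivalent categories. No
flatness is assumed, and the curve may be singular along the marked
section (Theorem \ref{equivalence}). Every elliptic algebra is classified
by its conjugacy type at infinity together with a geometric datum whose
sheaf has no cohomology (Theorem \ref{general}).

\item Algebras of pure rank $r$ with constant leading coefficients, together
with a parameter at infinity, correspond bijectively to pairs
\[
(\text{framed geometric datum of rank $r$},\
\text{monic differential operator of order $r$}).
\]
This holds even if the characteristic divides $r$, and it commutes with
all base changes (Theorem \ref{pure}). Leading coefficients are
automatically constant when $r$ is not a zero divisor.

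\item Schur pairs in $R((\partial^{-1}))$ classify the algebras of pure rank
$r$, in the manner of \cite{M} and \cite{Q}, if and only if $r$ is
invertible in $R$. If $\mathbb{Q}\subset R$, they classify \emph{all}
elliptic algebras, pure or not (Theorem \ref{tame}, Proposition
\ref{sharp}).
\end{enumerate}
We also show that maximal elliptic algebras over a noetherian domain
containing $\mathbb{Q}$ always have pure rank (Theorem \ref{maximal}). This
fails over $\mathbb{Z}$, and over some non-noetherian domains containing
$\mathbb{Q}$. In 2 and 3 the behaviour at infinity is made explicit. In the
remaining cases the type at infinity enters as an invariant, and we do not
give a list of all types.
\medskip

Several ideas are borrowed. Over $\mathbb{C}$, the description of rank $r$
algebras by a framed bundle and functional parameters is Krichever's
\cite{K}. Its Grassmannian form, with an auxiliary operator of order $r$,
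is due to E.~Previato and G.~Wilson \cite{PW}. Mapping a formal disc to the
curve, instead of identifying it with the completion, follows \cite{M}.
The gluing conditions in Chapter \ref{curves} are in the spirit of
\cite{BeL}. Lemmas \ref{sato} and \ref{schur} are the lemmas of Sato and
Schur, with proofs arranged to work over our rings.
\medskip

Chapters \ref{grass} and \ref{curves} define Schur pairs and geometric
data, and Chapter \ref{functor} identifies them. Chapter \ref{operators}
contains the classification theorems and ends with examples. Schur's lemma
is proved in the appendix.

\section{Relative infinite Grassmannians}\label{grass}

Throughout, $R$ is a nonzero commutative ring with unit. We first say what
replaces the pair $(R[[z]],R[[z]]^{r})$.

\begin{definition}\label{model}
A \emph{local model} $(\Lambda,t,M)$ over $R$ consists of a commutative
$R$-algebra $\Lambda$, an element $t\in\Lambda$ and a faithful
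$\Lambda$-module $M$ such that
\begin{enumerate}
\item $t$ acts injectively on $M$, and $\Lambda$ and $M$ are $t$-adically
complete and separated;
\item $M/tM$ is a finitely generated $R$-module;
\item there is an $R$-algebra homomorphism
$\varepsilon:\Lambda/t\Lambda\to R$ whose kernel consists of nilpotent
elements.
\end{enumerate}
We put $K=\Lambda[1/t]$ and $V=M[1/t]$. An element $a\in K$ is
\emph{polar} if $a\Lambda=t^{-m}\Lambda$ for some $m\geq1$.
\end{definition}

The \emph{standard model of rank $r\geq 1$} is $(R[[z]],z,R[[z]]^{r})$. We
give $z^{-n}$ the order $n$, so the polar elements of this model are the
series of positive order with invertible leading coefficient.

In any model, if $u\in\Lambda$ and $\varepsilon(u)$ is a unit, then $u$ is
a unit. Its inverse is given by a geometric series, so it is a limit of
elements of $R[u]$.

\begin{definition}
The \emph{Grassmannian} of a local model is the set of $R$-submodules
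$W\subset V$ such that, for some $N$,
\begin{equation}\label{fredholm}
W+t^{-N}M=V\quad\text{and}\quad W\cap t^{-N}M
\text{ is finitely generated over }R.
\end{equation}
Its \emph{big cell} consists of those $W$ with $W\oplus M=V$.

A \emph{Schur pair} $(A,W)$ consists of an $R$-subalgebra $A\subset K$
containing a polar element $a$, and a point $W$ of the Grassmannian with
$AW\subset W$. It is \emph{strict} if $A[1/a]$ is dense in $K$.
\end{definition}

If (\ref{fredholm}) holds for $N$, then it holds for $N+1$, because
$(W\cap t^{-N-1}M)/(W\cap t^{-N}M)\cong M/tM$. The closure of $A[1/a]$ does
not depend on $a$. Indeed, if $b\in A$ is also polar, then some $b^m/a^n$
is a unit of $\Lambda$, and its inverse lies in that closure.

\begin{definition}
A \emph{homomorphism} $\lambda$ from a local model $(\Lambda',t',M')$ over
$R'$ to a local model $(\Lambda,t,M)$ over $R$ consists of compatible ring
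homomorphisms $R'\to R$ and $\Lambda'\to\Lambda$, with
$\lambda(t')\Lambda=t^j\Lambda$ for some $j\geq1$, and a $\Lambda'$-linear
map $M'\to M$. It is a \emph{homomorphism of Schur pairs}
$(A',W')\to(A,W)$ if it maps $A'$ into $A$ and $W'$ into $W$.
\end{definition}

No finiteness condition has been imposed on $A$. The next lemma supplies
what is needed.

\begin{lemma}\label{integral}
Let $(A,W)$ be a Schur pair and let $a\in A$ be polar. Put
\begin{equation}\label{infty}
s=1/a,\qquad A_\infty=A[1/a]\cap\Lambda,\qquad W_\infty=W[1/a]\cap M .
\end{equation}
\begin{enumerate}
\item $A_\infty[1/s]=A[1/a]$ and $W_\infty[1/s]=W[1/a]$. The element $s$
acts injectively on $\Lambda/A_\infty$ and bijectively on $M/W_\infty$.
\item $W$ is finite over $R[a]$, and $W_\infty$ is finite over $R[s]$.
\item $A$ is integral over $R[a]$, and $A_\infty$ is integral over $R[s]$.
Both are finite if $R$ is noetherian.
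\end{enumerate}
\end{lemma}
\Proof
In 1, only the surjectivity is not immediate. For large $j$ we have
$V=W+a^jM$. Multiplying by $s^{j+1}$ gives $V=W[1/a]+sM$, and therefore
$M=W_\infty+sM$.

Put $W_j=W\cap a^jM$. There is $j_0\geq0$ such that, for $j\geq j_0$, the
module $W_j$ is finitely generated and maps onto $a^jM/a^{j-1}M$. For these
$j$ we get $W_{j+1}=aW_j+W_j$. Since $W=\bigcup W_j$ and
$W_\infty=\bigcup s^jW_j$, it follows that $W=R[a]W_{j_0}$ and
$W_\infty=R[s]s^{j_0}W_{j_0}$. This proves 2.

An element of $K$ that kills $W$ or $W_\infty$ kills the dense submodule
$W[1/a]$ of $V$, so it is zero. Thus $A\subset\End_{R[a]}(W)$ and
$A_\infty\subset\End_{R[s]}(W_\infty)$. Now 3 follows from 2 and the
Cayley--Hamilton theorem.
\QED

\Remark
Over a standard model, a Schur pair is strict if and only if $A$ contains
monic series of all large orders, that is, if and only if $K/(A+\Lambda)$
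is finitely generated. For if $A[1/a]$ is dense, it contains a monic series
of order $1$, so $A$ contains monic series of two consecutive orders. The
converse is clear. If $R$ is noetherian, then $A\cap\Lambda$ is finitely
generated, since it acts faithfully on $W_{j_0}$. In this case the strict
pairs are therefore the Schur pairs over $\Spec R$ of \cite{Q}.

\section{Families of curves and sheaves}\label{curves}

Over a non-noetherian ring the algebra $A$ need not be finitely generated.
So we keep the other attributes of a projective curve and drop finite type.

\begin{definition}\label{datum}
A \emph{geometric datum} $(C,\iota,\cF,\varphi)$ over a local model
$(\Lambda,t,M)$ consists of
\begin{itemize}
\item a separated, quasi-compact, universally closed $R$-scheme $C$;
\item an $R$-morphism $\iota:\Spec\Lambda\to C$ such that
$\cO_C\to\iota_*\widetilde\Lambda$ is injective;
\item a quasicoherent sheaf $\cF$ on $C$ and an injection
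$\varphi:\cF\to\iota_*\widetilde M$.
\end{itemize}
We require that there be an ample effective Cartier divisor $\Delta$ on $C$
such that
\begin{enumerate}
\item $\iota^{-1}\Delta$ is the subscheme $t^m=0$, for some $m\geq1$;
\item after restriction to $\Delta$, the map
$\cO_C\to\iota_*\widetilde\Lambda$ is injective and $\varphi$ is bijective;
\item $H^0(C,\cF(j\Delta))$ is finitely generated over $R$ for large $j$.
\end{enumerate}
The datum is \emph{strict} if both maps in 2 are bijective. It is
\emph{acyclic} if $H^0(C,\cF)=H^1(C,\cF)=0$.
\end{definition}

The morphism $\iota$ is affine because $C$ is separated. A local equation
$f$ of $\Delta$ acts injectively on $\iota_*\widetilde\Lambda$ and
$\iota_*\widetilde M$. By the snake lemma, Condition 2 is equivalent to:
\begin{enumerate}
\item[$2'$.] $f$ acts injectively on $\iota_*\widetilde\Lambda/\cO_C$ and
bijectively on $\iota_*\widetilde M/\cF$.
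\end{enumerate}
Strictness means that $f$ acts bijectively on both. In particular $\Delta$
may be replaced by any positive multiple.

Composing $\iota$ with $\Spec\varepsilon$ gives a section of
$C\to\Spec R$. Its image $P$ is closed. As a set, $P$ is the image of the
locus $t=0$, by Definition \ref{model}.

\begin{definition}
A \emph{homomorphism of geometric data}
$(C,\iota,\cF,\varphi)\to(C',\iota',\cF',\varphi')$ consists of
\begin{itemize}
\item a homomorphism $\lambda$ of the local models, in the opposite
direction;
\item a morphism $\beta:C\to C'$ with
$\beta\circ\iota=\iota'\circ\Spec\lambda$ and $\beta^{-1}(P')=P$ as sets;
\item a map $\Psi:\cF'\to\beta_*\cF$ with
$\beta_*\varphi\circ\Psi=\lambda\circ\varphi'$.
\end{itemize}
\end{definition}

\begin{lemma}\label{charts}
For a geometric datum the following hold.
\begin{enumerate}
\item $U=C\setminus P$ is affine. The maps $\iota$ and $\varphi$ embed
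$A=H^0(U,\cO_C)$ in $K$ and $W=H^0(U,\cF)$ in $V$.
\item $A$ contains a polar element.
\item For each polar $a\in A$, the set $U_a=P\cup\Spec A[1/a]$ is open and
affine and contains the image of $\iota$. In the notation (\ref{infty}),
\[
H^0(U_a,\cO_C)=A_\infty,\qquad H^0(U_a,\cF)=W_\infty,\qquad M=W_\infty+sM .
\]
\end{enumerate}
\end{lemma}
\Proof
Since $\Delta$ is ample, the canonical morphism
$C\to\Proj\bigoplus_{j\geq0}H^0(C,\cO_C(j\Delta))$ is a dominant open
immersion \cite[II, 4.5.2]{EGA}. Its image is closed because $C$ is
universally closed, so it is an isomorphism. Hence the locus where a section
of $\cO_C(j\Delta)$, $j\geq1$, does not vanish is affine.

By Conditions 1 and 2, the closed set $P$ is dense in $\Delta$. So it is the
support of $\Delta$, and $U$ is affine. As $\iota^{-1}U=\Spec K$, we get 1.

Replace $\Delta$ by a multiple so that $\cO_C(\Delta)$ is globally
generated. Its sections $b$ lie in $A$ and generate the $\Lambda$-module
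$t^{-m}\Lambda$. The values $\varepsilon(t^mb)$ form an ideal of $R$, which
must then be $R$. A section with $\varepsilon(t^mb)=1$ is polar. This
proves 2.

For 3 we may replace $a$ by a power and $\Delta$ by a multiple, so that
$a\Lambda=t^{-m}\Lambda$ with $m$ as in Condition 1. Let $f$ be a local
equation of $\Delta$. Then $fa$ is a local section of
$\iota_*\widetilde\Lambda$, and some $f^N\cdot fa$ lies in $\cO_C$. By $2'$,
$fa$ lies in $\cO_C$. So $a$ is a section of $\cO_C(\Delta)$. It does not
vanish on the image of $\iota$, and its non-vanishing locus is $U_a$.

Thus $U_a$ is affine, and on it $\Delta$ has the equation $s=0$. Inverting
$s$ in $H^0(U_a,\cO_C)\subset\Lambda$ and in $H^0(U_a,\cF)\subset M$ gives
$A[1/a]$ and $W[1/a]$. The three formulas now follow from $2'$.
\QED

\begin{lemma}\label{standard}
For a strict datum over the standard model of rank $r$, the section $P$ is
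a Cartier divisor and $H^0(C,\cF(P))=W\cap z^{-1}M$. The maps $\iota$ and
$\varphi$ identify the completions of $\cO_C$ and $\cF$ along $P$ with
$R[[z]]$ and $R[[z]]^r$. For fixed $(C,\iota,\cF)$, the group
$GL_r(R[[z]])$ acts simply transitively on the possible maps $\varphi$.
\end{lemma}
\Proof
Take $a$ and $\Delta$ as at the end of the last proof. Strictness gives
$A_\infty/s^jA_\infty=\Lambda/s^j\Lambda$ and
$W_\infty/s^jW_\infty=M/s^jM$ for all $j$. Choose $\zeta\in A_\infty$ with
$\zeta\equiv z \bmod z^2$. Then $u=\zeta^m/s$ lies in $A_\infty$ and is
invertible along $P$, and $A_\infty[1/u]/(\zeta)=R$. So $\zeta$ is a local
equation for $P$, and $\Delta=mP$. The first two sentences of the lemma
follow.

The map $\varphi$ is determined by the isomorphism that it induces from the
completion of $H^0(U_a,\cF)$ to $M$. Two such isomorphisms differ by a
unique element of $GL_r(R[[z]])$, and composing $\varphi$ with such an
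element preserves Definition \ref{datum}.
\QED

\section{The relative Krichever functor}\label{functor}

\subsection{Constructing Schur pairs}

For a geometric datum we put $\chi(C,\iota,\cF,\varphi)=(A,W)$, with $A$ and
$W$ as in Lemma \ref{charts}.

\begin{proposition}\label{cohomology}
$(A,W)$ is a Schur pair. It is strict if and only if the datum is strict.
Moreover
\[
H^0(C,\cF)=W\cap M,\qquad H^1(C,\cF)\cong V/(W+M).
\]
\end{proposition}
\Proof
Take $a$ and $\Delta$ as above. Then $W\cap a^jM=H^0(C,\cF(j\Delta))$ is
finitely generated for large $j$. Choose finitely many $w_i\in W_\infty$
that generate $M/sM$ over $R$. For large $j$ all $a^jw_i$ lie in $W$, so
$a^jM\subset W+a^{j-1}M$. Hence $V=W+a^jM$ for large $j$, and $(A,W)$ is a
Schur pair.

The datum is strict if and only if $\Lambda=A_\infty+s\Lambda$. This is
equivalent to $K=A[1/a]+s^j\Lambda$ for all $j$, which is strictness of the
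pair.

The affine cover $\{U,U_a\}$ shows that the cohomology groups of $\cF$ are
the kernel and cokernel of $W\to W[1/a]/W_\infty$. By Lemma \ref{charts} the
target is $V/M$.
\QED

A homomorphism of data maps $U$ into $U'$, so its component $\lambda$ is a
homomorphism of Schur pairs. Thus $\chi$ is a contravariant functor.

\subsection{Constructing geometric data}

\begin{theorem}\label{equivalence}
The functor $\chi$ is an anti-equivalence from geometric data to Schur
pairs, over arbitrary rings and arbitrary local models. Strict data
correspond to strict pairs, and acyclic data to pairs with $W$ in the big
cell. If $R$ is noetherian, then $C$ is projective and $\cF$ is coherent.
\end{theorem}
\Proof
Let $(A,W)$ be a Schur pair and let $a\in A$ be polar. Glue $\Spec A$ and
$\Spec A_\infty$ along $\Spec A[1/a]$ to a scheme $C$, and glue $W$ and
$W_\infty$ to a sheaf $\cF$. The inclusions $A_\infty\subset\Lambda$ and
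$W_\infty\subset M$ define $\iota$ and $\varphi$, with the required
injectivity on both charts.

By Lemma \ref{integral}, $a$ defines an integral morphism
$C\to\mathbb{P}^1_R$. So $C$ is separated, quasi-compact and universally
closed, and the divisor $\Delta$ given by $s=0$ is ample. Condition 1 is
clear, Condition $2'$ is part 1 of Lemma \ref{integral}, and Condition 3
holds because $H^0(C,\cF(j\Delta))=W\cap a^jM$. We have obtained a datum
with Schur pair $(A,W)$. By Lemma \ref{charts}, every datum arises from its
Schur pair by this construction, for any choice of $a$. If $R$ is
noetherian, then $C\to\mathbb{P}^1_R$ is finite and $\cF$ is coherent, by
Lemma \ref{integral}.

Let $\lambda:(A',W')\to(A,W)$ be a homomorphism. Choose a polar $a'\in A'$
and put $a=\lambda(a')$, which is polar. Then $\lambda$ maps
$A',A'_\infty,W',W'_\infty$ into $A,A_\infty,W,W_\infty$, and these maps
glue to a homomorphism $(\lambda,\beta,\Psi)$ of data.

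Conversely, take any homomorphism of data with first component $\lambda$.
It maps $U$ to $U'$, and it is given there by $\lambda$ because $A\subset K$
and $W\subset V$. It therefore maps $U_a$ to $U'_{a'}$, where it is given by
$\lambda$ for the same reason. So $\chi$ is fully faithful. The rest is
Proposition \ref{cohomology}.
\QED

\section{Families of commutative algebras of differential operators}
\label{operators}

\subsection{Formal pseudo-differential operators}

Let $\Hw$ be the ring of series $f=\sum_{k\geq0}f_kx^{[k]}$ with $f_k\in R$,
where
\[
x^{[i]}x^{[j]}=\binom{i+j}{i}x^{[i+j]},\qquad
f'=\sum_{k\geq0}f_{k+1}x^{[k]},\qquad f(0)=f_0 .
\]
This is the ring of Hurwitz series \cite{Ke}. We write $x=x^{[1]}$. If
$\mathbb{Q}\subset R$, it is $R[[x]]$, with $x^{[k]}=x^k/k!$. It is the
natural ring of Taylor expansions: for any derivation $\tau$ of $R$, the map
$c\mapsto\sum\tau^k(c)x^{[k]}$ embeds $(R,\tau)$ in $\Hw$ as a differential
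ring.

The constants of $\Hw$ are $R$. By recursion on the coefficients, $f$ is a
unit if and only if $f(0)$ is, and every equation $f'=g_1f+g_2$ has a unique
solution with prescribed $f(0)$.

Put $D=\Hw[\partial]$ and $E=\Hw((\partial^{-1}))$, with
$\partial^nf=\sum_i\binom ni f^{(i)}\partial^{n-i}$. Coefficients are written
on the left. Let $E^{(m)}$ be the operators of order at most $m$. The ring
$E$ is complete for this filtration, and an operator with invertible leading
coefficient is invertible. We write $\Gamma=1+E^{(-1)}$.

If $Z$ is monic of order $n$ and $Q=f\partial^m+\cdots$, then the coefficient
of $\partial^{n+m-1}$ in $[Z,Q]$ is $nf'$. Hence
\begin{equation}\label{bracket}
[Z,Q]=0\quad\Longrightarrow\quad nf'=0 .
\end{equation}

Let $\sigma:E\to V=R((y))$ evaluate the coefficients at $x=0$ and send
$\partial^{-1}$ to $y$. Its kernel is a right ideal, so $E$ acts on $V$ from
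the right by $\sigma(Q_1)\cdot Q=\sigma(Q_1Q)$. Operators with constant
coefficients act by multiplication. Put $M=yR[[y]]$ and
$W_0=\sigma(D)=R[y^{-1}]$. If $Q^{(i)}$ denotes the coefficientwise
derivative, then for $k\geq0$
\begin{equation}\label{leibniz}
y^{-k}\cdot Q=\sigma(Q^{(k)})+\sum_{i<k}\binom ki\sigma(Q^{(i)})\,y^{i-k}.
\end{equation}
Let $\Gamma_r\subset\Gamma$ be the subgroup that fixes each of
$1,y^{-1},\dots,y^{-(r-1)}$.

\begin{lemma}\label{sato}
\begin{enumerate}
\item $E$ acts faithfully on $V$, and $W_0Q\subset W_0$ if and only if
$Q\in D$.
\item $S\mapsto W_0S$ is a bijection from $\Gamma$ to the set of
$R$-submodules $W$ with $W\oplus M=V$.
\item $S\in\Gamma$ lies in $\Gamma_r$ if and only if $y^{-i}\in W_0S$ for
$0\leq i<r$.
\end{enumerate}
\end{lemma}
\Proof
An operator $Q$ is determined by the series $\sigma(Q^{(k)})$. If $W_0Q=0$,
then (\ref{leibniz}) shows by induction that they all vanish. The same holds
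if $Q\in E^{(-1)}$ and $W_0Q\subset W_0$, because $W_0\cap M=0$. Since $D$
preserves $W_0$ and $E=D\oplus E^{(-1)}$, this proves 1.

For $S\in\Gamma$ we have $MS=M$, so $W_0S$ is a complement of $M$. To give
$S\in\Gamma$ is to give an arbitrary sequence $p_k=\sigma((S-1)^{(k)})$ in
$M$, and
\[
y^{-k}\cdot S=y^{-k}+\sum_{i<k}\binom ki p_i\,y^{i-k}+p_k .
\]
Let $W\oplus M=V$. Given $p_0,\dots,p_{k-1}$, exactly one $p_k\in M$ puts
this vector in $W$. So there is a unique $S$ with $W_0S\subset W$, and
equality holds because both are complements of $M$. This proves 2. If $W$
contains $y^{-i}$ for $0\leq i<r$, the recursion gives
$p_0=\dots=p_{r-1}=0$, so $S\in\Gamma_r$. The converse is clear.
\QED

\subsection{Classification of elliptic algebras}

\begin{definition}
An \emph{elliptic algebra} is a commutative $R$-subalgebra $B\subset D$
containing a monic operator of positive order. A \emph{type} is a closed
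commutative $R$-subalgebra $K\subset E$ containing a monic operator of
positive order and its inverse.
\end{definition}

\begin{lemma}\label{type}
Let $K$ be a type, let $t\in K$ be monic of order $-n<0$, and put
$\Lambda=K\cap E^{(0)}$. Then $K$ contains the inverses of its monic
elements, and $(\Lambda,t,M)$ is a local model with $\Lambda[1/t]=K$ and
$M[1/t]=V$. A subalgebra of $K$ contains a polar element if and only if it
contains a monic operator of positive order.
\end{lemma}
\Proof
The inverse of an element of $K\cap\Gamma$ is a geometric series, so it lies
in $K$. By the definition of a type, any monic $a\in K$ has a positive power
which is a unit of $K$ times an element of $K\cap\Gamma$. Hence
$a^{-1}\in K$.

We have $t^j\Lambda=K\cap E^{(-jn)}$ and $Mt^j=y^{jn}M$. With Lemma
\ref{sato}, this gives everything in Definition \ref{model} except its third
condition. For $Q=f+g\partial^{-1}+\cdots\in\Lambda$ put
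$\varepsilon(Q)=f(0)$. By (\ref{bracket}), $(f^n)'=nf^{n-1}f'=0$, so
$f^n=f(0)^n$. If $\varepsilon(Q)=0$, then $Q^n\in E^{(-1)}$ and
$Q^{n^2}\in t\Lambda$, as required.

If $a$ is monic of order $m>0$, then $a^nt^m\in\Gamma$, so $a^n$ is polar.
If $a$ is polar, it has positive order and an invertible leading coefficient
$f$. As before $f^n$ is constant, so a constant multiple of $a^n$ is monic.
\QED

We call $(\Lambda,t,M)$ the \emph{model of $K$}. Its Schur pairs do not
depend on the choice of $t$.

Let $B$ be elliptic and let $L\in B$ be monic of positive order. The closure
$K_B$ of $B[L^{-1}]$ in $E$ is the smallest type containing $B$. We say that
$B$ \emph{has type $K$} if $K_B$ is conjugate to $K$ under $\Gamma$.

\begin{proposition}\label{dressing}
Let $K$ be a type. The map $(B,S)\mapsto(S^{-1}BS,\,W_0S)$ is a bijection
from
\[
\{(B,S): B\text{ elliptic},\ S\in\Gamma,\ S^{-1}BS\subset K\}
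\]
to the set of Schur pairs over the model of $K$ with $W$ in the big cell.
The Schur pair is strict if and only if $S^{-1}K_BS=K$.
\end{proposition}
\Proof
Since $W_0B\subset W_0$, the image is a Schur pair. Conversely, given
$(A,W)$, there is a unique $S\in\Gamma$ with $W=W_0S$. The algebra
$B=SAS^{-1}$ preserves $W_0$, so it lies in $D$. It is elliptic by Lemma
\ref{type}. The closure of $A[1/a]$ is $S^{-1}K_BS$.
\QED

The normalizer $N(K)$ of $K$ in $\Gamma$ acts on the model of $K$ by
$Q\mapsto T^{-1}QT$ and $v\mapsto v\cdot T$. It therefore acts on geometric
data, changing only $\iota$ and $\varphi$.

\begin{theorem}\label{general}
Let $R$ be any commutative ring. Every elliptic algebra has a type, unique
up to conjugation under $\Gamma$. The elliptic algebras $B$ of type $K$
correspond bijectively to the $N(K)$-orbits of isomorphism classes of strict
acyclic geometric data over the model of $K$. Under this bijection
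$C\setminus P\cong\Spec B$.
\end{theorem}
\Proof
The first statement holds by the construction of $K_B$. For $B$ of type $K$,
the elements $S\in\Gamma$ with $S^{-1}K_BS=K$ form one coset $S\,N(K)$.
Replacing $S$ by $ST$ replaces $(A,W)$ by $(T^{-1}AT,WT)$. Now apply
Proposition \ref{dressing} and Theorem \ref{equivalence}.
\QED

\subsection{Algebras of pure rank}

\begin{definition}
An elliptic algebra $B$ has \emph{pure rank $r$} if
\begin{itemize}
\item the order of each nonzero element is divisible by $r$;
\item $B$ contains two monic operators whose orders have greatest common
divisor $r$;
\item all leading coefficients of elements of $B$ are constant.
\end{itemize}
\end{definition}

By (\ref{bracket}), the last condition follows from the second when $r$ is
not a zero divisor in $R$. So for $\mathbb{Q}\subset R$ this is the notion of
\cite{Q}. Over a field, every elliptic algebra with constant leading
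coefficients has pure rank.

\begin{lemma}\label{generator}
An elliptic algebra $B$ has pure rank $r$ if and only if $K_B=R((Z^{-1}))$
for a monic $Z\in E$ of order $r$.
\end{lemma}
\Proof
Let $B$ have pure rank $r$, with monic elements $Q_1,Q_2$ as in the
definition. Choose $i,j\in\mathbb{Z}$ so that $Z=Q_1^iQ_2^j$ has order $r$.
Each nonzero element of $B[Q_1^{-1},Q_2^{-1}]$ has constant leading
coefficient and order divisible by $r$. Subtracting terms $cZ^k$ one after
another expands it in $R((Z^{-1}))$. This ring is a type contained in $K_B$,
so it equals $K_B$.

Conversely, let $K_B=R((Z^{-1}))$. The first and third conditions are clear.
Let $L\in B$ be monic of order $n>0$. The dense subring $B[L^{-1}]$ contains
a monic operator of order $r$. So $B$ contains one of order $r+jn$ for some
$j$, and $\gcd(r+jn,n)=r$.
\QED

We call such a $Z$ a \emph{generator at infinity} of $B$. The group
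$\cG=z+z^2R[[z]]$, under substitution, acts simply transitively on the
generators by $Z^{-1}\mapsto h(Z^{-1})$.

If $r$ is not invertible, $Z$ need not be conjugate to $\partial^r$. The
following normal form takes the place of Schur's lemma. Let $\cL_r(R)$ be
the set of monic differential operators of order $r$.

\begin{proposition}\label{normal}
Every monic $Z\in E$ of order $r\geq1$ can be written uniquely as
$Z=TLT^{-1}$ with $T\in\Gamma_r$ and $L\in\cL_r(R)$.
\end{proposition}
\Proof
Let $T\in\Gamma$ and $W=W_0T^{-1}$. By Lemma \ref{sato}, $T^{-1}ZT\in D$ if
and only if $WZ\subset W$, and $T\in\Gamma_r$ if and only if $W$ contains
$y^{-i}$ for $0\leq i<r$. So we must show that exactly one complement of $M$
has these two properties.

Such a complement contains the span of the vectors $y^{-i}\cdot Z^j$ with
$0\leq i<r$ and $j\geq0$. These vectors are monic, and each nonnegative order
occurs once. Their span is therefore itself a complement of $M$, and it has
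both properties.
\QED

We call $L$ the \emph{normal form} of $Z$.

\begin{definition}
A \emph{framed datum of rank $r$} is a tuple $(C,P,z,\cF,w)$. Here
$(C,\iota,\cF)$ is part of a strict acyclic datum over the standard model of
rank $r$, with $\iota$ recorded by the section $P$ and the formal parameter
$z$, and $w=(w_0,\dots,w_{r-1})$ is a basis of $H^0(C,\cF(P))$. The set of
isomorphism classes is denoted by $\mathfrak{F}_r(R)$.
\end{definition}

For an acyclic datum, $H^0(C,\cF(P))=W\cap z^{-1}M$ maps isomorphically onto
$z^{-1}M/M$. So the vectors $z\varphi(w_i)$ form a basis of $R[[z]]^r$. By
Lemma \ref{standard}, exactly one choice of $\varphi$ makes them the standard
basis $e_0,\dots,e_{r-1}$. Theorem \ref{equivalence} now gives
\begin{equation}\label{framed}
\mathfrak{F}_r(R)\cong\{\text{strict pairs }(A,W):\
W\oplus R[[z]]^r=R((z))^r,\ z^{-1}e_i\in W\text{ for all }i\}.
\end{equation}
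For a homomorphism $R\to R'$, the base change of $A$, $W$ or $B$ means the
$R'$-span of its image, as in \cite{Q}.

\begin{theorem}\label{pure}
Let $R$ be any commutative ring and let $r\geq1$.
\begin{enumerate}
\item There is a bijection
\[
\{(B,Z): B\text{ of pure rank }r,\ Z\text{ a generator at infinity}\}
\longrightarrow\mathfrak{F}_r(R)\times\cL_r(R).
\]
Its first component is the datum of the Schur pair $(B,W_0)$ over the model
of $K_B$, with $z=Z^{-1}$ and $w_i=y^{-i}$. Its second component is the
normal form of $Z$.
\item The algebras of pure rank $r$ correspond bijectively to the orbits of a
free action of $\cG$ on $\mathfrak{F}_r(R)\times\cL_r(R)$. An element $h$
fixes $(C,P,\cF,w)$, replaces $z$ by $h(z)$, and replaces $L$ by the normal
form of $h(L^{-1})^{-1}$.
\item These bijections commute with every base change $R\to R'$.
\end{enumerate}
\end{theorem}
\Proof
By Lemma \ref{generator} and Proposition \ref{normal}, the pairs $(B,Z)$
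correspond to the triples $(B,T,L)$ with $B$ elliptic, $T\in\Gamma_r$,
$L\in\cL_r(R)$ and $T^{-1}K_BT=R((L^{-1}))$.

Fix $L$. By Proposition \ref{dressing} and part 3 of Lemma \ref{sato}, the
pairs $(B,T)$ correspond to the strict Schur pairs $(A,W)$ over the model of
$R((L^{-1}))$ such that $W$ lies in the big cell and contains $y^{-i}$ for
$0\leq i<r$. The vectors $y^{-i}\cdot L^j$, for $0\leq i<r$ and
$j\in\mathbb{Z}$, are monic, and each order occurs once. Hence
\[
z\mapsto L^{-1},\qquad z^{-1}e_i\mapsto y^{-i}
\]
defines an isomorphism $\theta_L$ from the standard model of rank $r$ to the
model of $R((L^{-1}))$. It identifies our Schur pairs with the set
(\ref{framed}). This gives the bijection.

The operator $T$ defines an isomorphism from $(B,W_0)$ to
$(T^{-1}BT,W_0T)$. It takes $Z$ to $L$ and fixes the $y^{-i}$ with
$0\leq i<r$. So the first component is as stated, and 1 is proved.

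In particular $(C,P,\cF,w)$ depends on $B$ alone. Let
$h(L^{-1})^{-1}=T_1L_1T_1^{-1}$ be the decomposition of Proposition
\ref{normal}. Then $h(Z^{-1})^{-1}=(TT_1)L_1(TT_1)^{-1}$ with
$TT_1\in\Gamma_r$. This proves 2.

The bijection is characterized by the equations $Z=TLT^{-1}$,
$\theta_L(W)=W_0T$ and $B=T\theta_L(A)T^{-1}$ with $T\in\Gamma_r$. They
remain true after applying $R\to R'$ to all coefficients and taking spans.
Monic elements stay monic, so purity and strictness are preserved. This
proves 3.
\QED

The operator $L$ is subject to no condition, so it never obstructs a
deformation. Here is one consequence.

\begin{corollary}
Let $k$ be a perfect field of characteristic $p$, and let $R$ be its ring of
Witt vectors. Let $B$ have pure rank $r$ over $k$, where $p$ may divide $r$,
and suppose that $\Spec B$ is smooth. Then there is an algebra
$\widetilde B$ of pure rank $r$ over $R$, smooth over $R$, such that
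reduction of the coefficients gives $\widetilde B/p\widetilde B\cong B$.
\end{corollary}
\Proof
Choose a generator at infinity, and let $(C,P,z,\cF,w)$ and $L$ be the
corresponding data. Then $C$ is a smooth projective curve and $\cF$ is a
vector bundle. The curve lifts to a smooth projective curve over $R$
\cite[III, 7.4]{SGA}, and $P$ lifts by smoothness. The bundle lifts because
the obstructions lie in $H^2(C,\mathcal{E}nd\,\cF)=0$ and formal coherent
sheaves are algebraizable \cite[III, 5.1.4]{EGA}. The lifted bundle has no
cohomology, by semicontinuity.

Lift $z$, $w$ and $L$ arbitrarily. The lifted curve is integral, so we get a
framed datum over $R$. Since the complement of $P$ is affine, its Schur pair
satisfies $\widetilde A/p\widetilde A=A$ and $\widetilde W/p\widetilde W=W$.
Now apply Theorem \ref{pure}.
\QED

\subsection{Classification without purity}

Let $K_0=R((\partial^{-1}))=R((y))$ be the type of operators with constant
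coefficients. Its model is $(R[[y]],y,yR[[y]])$.

\begin{definition}
A commutative subalgebra of $E$ is \emph{tame} if the greatest common divisor
of the orders of its monic elements is invertible in $R$. Two elliptic
algebras are \emph{equivalent} if they are conjugate by a unit of $\Hw$. Two
Schur pairs over the model of $K_0$ are \emph{equivalent} if they have the
form $(A,W)$ and $(h(A),u\cdot h(W))$, where $h\in\cG$ acts by substitution
in $y$ and $u\in R[[y]]^{\times}$.
\end{definition}

On geometric data, this equivalence reparametrizes $\iota$ and multiplies
$\varphi$ by a unit.

\begin{theorem}\label{tame}
Let $R$ be any commutative ring. The equivalence classes of tame elliptic
algebras correspond bijectively to the equivalence classes of Schur pairs
$(A,W)$ in $R((y))$ with $A$ tame and $W\oplus yR[[y]]=R((y))$.

In particular, let $R$ be any $\mathbb{Q}$-algebra. Then the equivalence
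classes of all elliptic subalgebras of $R[[x]][\partial]$ correspond
bijectively to the equivalence classes of acyclic geometric data over
$(R[[y]],y,yR[[y]])$.
\end{theorem}
\Proof
By Proposition \ref{dressing}, a pair $(A,W_0S)$ as in the statement gives
the tame elliptic algebra $SAS^{-1}$.

Let $B$ be tame. Then $K_B$ contains a monic $Z$ whose order $d>0$ is
invertible. By Lemma \ref{schur} there is $X=fS$, with $f$ a unit of $\Hw$
and $S\in\Gamma$, such that $X^{-1}ZX=\partial^d$ and hence
$X^{-1}BX\subset K_0$. So $f^{-1}Bf$ comes from a pair, and every class is
reached.

Let $N$ be the group of operators of order $0$ with invertible leading
coefficient that normalize $K_0$. Let $(A_i,W_i)$ be two pairs, with
$W_i=W_0S_i$ and $B_i=S_iA_iS_i^{-1}$. We claim that $B_1$ and $B_2$ are
equivalent if and only if
\begin{equation}\label{admissible}
(A_2,W_2)=(T^{-1}A_1T,\,W_1T)
\end{equation}
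for some $T\in N$. If $B_2=f^{-1}B_1f$, then $T=S_1^{-1}fS_2$ satisfies
(\ref{admissible}). By Lemma \ref{schur} and tameness, $K_0$ is the
centralizer of each $A_i$ in $E$, so $T\in N$. Conversely, if
(\ref{admissible}) holds, then $f=S_1TS_2^{-1}$ preserves $W_0$. By Lemma
\ref{sato} it is a differential operator of order $0$, hence a unit of $\Hw$,
and $B_2=f^{-1}B_1f$.

It remains to identify the action of $N$. For $T\in N$, the map
$h(a)=T^{-1}aT$ is a substitution from $\cG$. On $V=K_0$ we have
$a\cdot T=\sigma(Th(a))=u\,h(a)$, where $u=\sigma(T)$. Every $h$ occurs, by
Lemma \ref{schur} applied to the operator $h(\partial)$ of order $1$.
Multiplying $T$ on the right by a unit of $R[[y]]$ then makes $u$ arbitrary.
So (\ref{admissible}) is the equivalence of Schur pairs.

The last statement follows from Theorem \ref{equivalence}, since tameness is
automatic when $\mathbb{Q}\subset R$.
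\QED

The bijection preserves orders and leading coefficients, and $N$ is the group
of admissible operators of \cite{M} and \cite{Q}. An algebra of pure rank $r$
is tame when $r$ is invertible. So the classification of \cite{Q} in rank $r$
holds over every $\mathbb{Z}[1/r]$-algebra. It holds over no other ring, and
the failure occurs over every spectral datum.

\begin{proposition}\label{sharp}
Suppose that $r$ is not invertible in $R$. Let $B$ be the algebra attached by
Theorem \ref{pure} to an arbitrary framed datum of rank $r$ and to
$L=\partial^r+x\partial^{r-1}$. Then no operator of order $0$ with invertible
leading coefficient conjugates $B$ into $R((\partial^{-1}))$.
\end{proposition}
\Proof
Such an operator would conjugate $K_B$ into $K_0$. So $X^{-1}LX$ would have
constant coefficients for some $X=f+g\partial^{-1}+\cdots$ with $f$ a unit.
The coefficient of $\partial^{r-1}$ in $X^{-1}LX$ is $x+rf'/f$.
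Differentiating it at $0$ gives $1\in rR$, a contradiction.
\QED

Framed data exist over every ring: take $A=R[z^{-1}]$ and
$W=z^{-1}R[z^{-1}]^r$.

\subsection{Maximal algebras}

Let $L\in D$ be monic of order $n\geq1$, with $n$ invertible in $R$. By Lemma
\ref{schur}, $L=Y^n$ for a monic $Y$ of order $1$, and the centralizer of $L$
in $E$ is $R((Y^{-1}))$. So the centralizer $B$ of $L$ in $D$ is the unique
maximal elliptic algebra containing $L$.

Write $Q_+$ for the differential part of $Q\in E$, and define an $R$-linear
map
\[
\delta:R[\xi]\to D,\qquad\delta(q)=[L,q(Y)_+].
\]
Each element of $B$ is a Laurent series in $Y^{-1}$, so it equals $q(Y)_+$,
where $q$ is the polynomial part of that series. Thus $q\mapsto q(Y)_+$ is a
bijection $\ker\delta\to B$. It turns degrees into orders and preserves
leading coefficients.

\begin{theorem}\label{maximal}
In this situation, let $R$ be reduced and noetherian. Let $k_1,\dots,k_l$ be
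the residue fields at its minimal primes, and let $r_i$ be the rank of the
centralizer $B_i$ of $L$ over $k_i$. Then the orders of the elements of $B$
have greatest common divisor $\gcd(r_i)$, and the orders of its monic
elements have greatest common divisor $\lcm(r_i)$.

So $B$ has pure rank if and only if the $r_i$ are all equal. In particular,
over a noetherian domain containing $\mathbb{Q}$, every maximal elliptic
algebra has pure rank.
\end{theorem}
\Proof
Let $\delta_i$ be the map $\delta$ over $k_i$. The algebra $B_i$ has pure
rank $r_i$, so $K_{B_i}=k_i((Z^{-1}))$ with $Z$ monic of order $r_i$. Since
$n/r_i$ is invertible, $L$ has a monic $(n/r_i)$-th root in this field. Such
a root is unique in $k_i((Y^{-1}))$, so it is $Y^{r_i}$. Hence
$K_{B_i}=k_i((Y^{-r_i}))$. It follows that $\ker\delta_i$ is a subspace of
finite codimension in $k_i[\xi^{r_i}]$.

Put $d=\lcm(r_i)$. The spaces $\delta_i(k_i[\xi^d])$ are finite-dimensional.
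Use the Taylor coefficients of the coefficients of an operator as coordinates
on $D$. There is a finite set $J$ of coordinates such that projection to $J$
is injective on each of these spaces. Since $R\subset\prod k_i$, the same
projection embeds $\delta(R[\xi^d])$ in $R^J$. So this module is finitely
generated.

For large $j$, therefore, $\delta(\xi^{dj})$ is an $R$-linear combination of
the $\delta(\xi^{dj'})$ with $j'<j$. Thus $B$ contains monic operators of all
large orders divisible by $d$. Conversely, a monic element of $B$ keeps its
order in each $B_i$, so that order is divisible by $d$.

A nonzero element of $B$ keeps its order in some $B_i$, so its order is
divisible by $\gcd(r_i)$. On the other hand, let $q\in\ker\delta_i$ be
nonzero. Clear denominators, lift to $R[\xi]$ without raising the degree, and
multiply by an element lying in every minimal prime except the $i$-th. The
result lies in $\ker\delta$ and has the same degree as $q$. So all large
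multiples of each $r_i$ occur as orders in $B$.
\QED

\subsection{Examples}

\Example{1}
Let $R=\mathbb{Q}[c]$ and $B=R[\partial^2,c\partial^3]$. This algebra has
rank $1$ for $c\neq0$ and rank $2$ at $c=0$, so it is not pure. Its Schur
pair is $(R[y^{-2},cy^{-3}],W_0)$. With $a=y^{-2}$ we find
\[
A_\infty=R[y^2,cy]\cong\mathbb{Q}[c,s,v]/(v^2-c^2s).
\]
So $C$ is singular at a point of the marked section. Such curves are excluded
in \cite{Q} and \cite{BL}, and they are needed in Theorem \ref{tame}.

\Example{2}
Over a non-noetherian domain, even a maximal algebra can fail to be pure. Let
$R'=\mathbb{Q}[\kappa][[\eta]]$ and $R=\mathbb{Q}+\eta R'$. Put
$v=\phi'/\phi\in R'[[x]]$, where $\phi=e^{-\kappa x}+\eta e^{\kappa x}$. Then
$v'+v^2=\kappa^2$, $v\equiv-\kappa\bmod\eta$ and $v''\neq0$. So
$L=\partial^2+2v'$ is defined over $R$.

With $G=\partial-v$ we have $\partial^2-\kappa^2=(\partial+v)G$ and
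$L=G\partial^2G^{-1}$. Hence $Y=G\partial G^{-1}$, and
$Y^3-\kappa^2Y=G\partial(\partial+v)$ is a differential operator. So is each
$Y^{2j+1}-\kappa^{2j}Y$, and therefore
\[
\delta(\xi^{2j})=0,\qquad
\delta(\xi^{2j+1})=\kappa^{2j}\delta(\xi)=-2\kappa^{2j}v''.
\]
The polynomial $\eta(\xi^3-\kappa^2\xi)\in R[\xi]$ gives an element of order
$3$ in the centralizer of $L$. A monic element of odd order would make
$\kappa^2$ integral over $R$. Modulo $\eta$, this would make $\kappa$
algebraic over $\mathbb{Q}$, which is absurd.

\Example{3}
Let $R=\mathbb{Z}$. The equation $u''=1-3u^2$ with $u(0)=u'(0)=0$ has a
solution in $\Hw$, by recursion on the coefficients. Put
\[
L=\partial^2+u,\qquad Q=4\partial^3+6u\partial+3u'.
\]
Then $[Q,L]=u'''+6uu'=0$. Modulo $2$, the operator $Q$ becomes the
nonconstant function $u'$. So $Q$ lies in no ring $R((Z^{-1}))$ with $Z$ monic
of positive order. The centralizer of $L$ in $D$ is commutative, since it
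embeds in the centralizer over $\mathbb{Q}$, and it is neither pure nor tame.
Thus the invertibility of $n$ is needed in Theorem \ref{maximal}.

\Example{4}
Let $R=k$ be a field of characteristic $p$, and let $q$ be a power of $p$.
Then $[\partial^q,Q]=Q^{(q)}$, so the centralizer of $\partial^q$ in $D$
consists of the operators $\sum_{i<q}x^{[i]}g_i(\partial)$ with
$g_i\in k[\partial]$. By (\ref{leibniz}), the images of
$1,y^{-1},\dots,y^{-(q-1)}$ in $W_0$ under such an operator can be prescribed
freely, and they determine it. These vectors form a basis of $W_0$ over
$k[\partial^q]$, so the centralizer is the ring of $q\times q$ matrices over
$k[\partial^q]$. Every commutative $k[\partial^q]$-subalgebra of this matrix
ring is elliptic. Theorem \ref{general} therefore involves reducible and
non-reduced curves already over a field.

\appendix
\section{Schur's lemma for divided power series}

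\begin{lemma}\label{schur}
Let $Z\in E$ be monic of order $d\geq1$, with $d$ invertible in $R$.
\begin{enumerate}
\item There is an operator $X$ of order $0$ with invertible leading
coefficient such that $X^{-1}ZX=\partial^d$.
\item If $Z\in R((\partial^{-1}))$, then its centralizer in $E$ is
$R((\partial^{-1}))$.
\end{enumerate}
\end{lemma}
\Proof
Write $Z=\partial^d+u\partial^{d-1}+\cdots$ and
$X=\sum_{l\geq0}s_l\partial^{-l}$. Comparing the coefficients of
$\partial^{d-l-1}$ in $ZX=X\partial^d$ gives
\[
d\,s_l'+us_l=g_l .
\]
Here $g_0=0$, and $g_l$ depends only on $Z$ and $s_0,\dots,s_{l-1}$. These
equations can be solved one after another in $\Hw$, starting with $s_0(0)=1$.
This proves 1.

If $Q=f\partial^m+\cdots$ commutes with $Z\in R((\partial^{-1}))$, then $f$ is
constant by (\ref{bracket}). So $Q-f\partial^m$ also commutes with $Z$, and it
has smaller order. Repeating the argument shows that every coefficient of $Q$
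is constant.
\QED

\end{document}
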